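# The Dimension Gap between Fiber and Global Julia Sets of Rational Semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atnip, Sumi and Urbański proved that, for finely non-recurrent rational semigroups with the Nice Open Set Condition, each fiber Julia set has smaller Hausdorff dimension than the global Julia set. We prove a gap that is uniform over all fibers under the Exponential Shrinking Property alone, with no separation condition. The only exception is when some generator has the same Julia set as the semigroup. Without any expansion hypothesis, we obtain a uniform gap for the points whose upper Lyapunov exponent is at least a given positive number. For whole fibers such a hypothesis is necessary: for every $\theta\in(0,2]$ we construct a semigroup with the Nice Open Set Condition in which a fiber and the global Julia set both have dimension $\theta$.

## 1. Introduction

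Let $f_1,\dots,f_u$ be non-constant rational maps and let $G=\langle f_1,\dots,f_u\rangle$ be the **rational semigroup** they generate under composition. Its **Fatou set** $F(G)$ is the largest open subset of $\hat{\mathbb C}$ on which $G$ is normal, and its **Julia set** $J(G)$ is the complement. The theory goes back to Hinkkanen and Martin [HM]. We always assume that some generator has degree at least two and that $F(G)\neq\emptyset$, and we choose coordinates so that $\infty\in F(G)$.

For a word $\tau=\tau_1\cdots\tau_n$ put $f_\tau=f_{\tau_n}\circ\cdots\circ f_{\tau_1}$. For $\omega\in\Sigma_u=\{1,\dots,u\}^{\mathbb N}$ put $f_\omega^n=f_{\omega_1\cdots\omega_n}$ and $f^0_\omega=\mathrm{Id}$. The **fiber Julia set** $J_\omega\subset J(G)$ is the set of points near which $(f^n_\omega)_{n\ge0}$ is not normal. We compare the Hausdorff dimensions $\mathrm{HD}(J_\omega)$ and $\mathrm{HD}(J(G))$.

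The **Open Set Condition** asks for a non-empty open set $U$ such that the sets $f_i^{-1}(U)$ are pairwise disjoint subsets of $U$. Its **Nice** version asks in addition that $U$ be bounded and fill a definite proportion of the area of every disc of radius at most $1$ centered in $\overline U$.

For semi-hyperbolic systems, Sumi [S2] studied the porosity of fiber Julia sets, which separates their dimension from $2$. Sumi and Urbański [SU] determined $\mathrm{HD}(J(G))$ under the Nice Open Set Condition. The strongest comparison of the two dimensions known to us is the following.

**Theorem 1.1** (Atnip, Sumi, Urbański [ASU, Section 16]). *Let $u\ge2$. If $G$ is finely non-recurrent and satisfies the Nice Open Set Condition, then $\mathrm{HD}(J_\omega)<\mathrm{HD}(J(G))$ for all $\omega$. If $G$ is also expanding, then $\sup_\omega \mathrm{HD}(J_\omega)<\mathrm{HD}(J(G))$.*

Finely non-recurrent semigroups are semi-hyperbolic, their Möbius elements are loxodromic, and their critical orbits obey three further restrictions. By [S1, Corollary 2.16], the first two properties already imply the **Exponential Shrinking Property**: there are $R,C,\alpha>0$ such that, in the spherical metric, every component of $f_\tau^{-1}(B(x,R))$ has diameter at most $Ce^{-\alpha|\tau|}$, for all words $\tau$ and all $x\in J(G)$. For a single map this is equivalent to the Topological Collet–Eckmann condition, which allows recurrent critical points.

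Appendix D of [ASU] asks which results of that work extend to this class. For Theorem 1.1 we give a complete answer.

**Theorem 1.2.** *If $G$ has the Exponential Shrinking Property, then the following are equivalent.*

- (a) *$J(f_i)\ne J(G)$ for every generator $f_i$ of degree at least two.*
- (b) *$\mathrm{HD}(J_\omega)<\mathrm{HD}(J(G))$ for every $\omega\in\Sigma_u$.*
- (c) *$\sup_{\omega\in\Sigma_u}\mathrm{HD}(J_\omega)<\mathrm{HD}(J(G))$.*
- (d) *There are $t<\mathrm{HD}(J(G))$ and $C>0$ such that, for all $\omega$ and all $s\in(0,1)$, the set $J_\omega$ can be covered by at most $Cs^{-t}$ discs of radius $s$.*

*They all hold if $u\ge2$ and the Open Set Condition is satisfied.*

Condition (a) fails, for example, for $\langle z^2,z^3\rangle$. The estimate behind Theorem 1.2 needs no expansion at all, and it also gives the next result.

**Theorem 1.3.** *Assume one of the following:*

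- (I) *$f_i^{-1}(J(G))\ne J(G)$ for every $i$;*
- (II) *$u\ge2$ and the Open Set Condition holds.*

*Then for every $\chi>0$,*
$$\sup_{\omega\in\Sigma_u}\mathrm{HD}\Big(\Big\{x\in J_\omega:\limsup_{n\to\infty}\tfrac1n\log|(f^n_\omega)'(x)|\ge\chi\Big\}\Big)<\mathrm{HD}(J(G)).$$

One would like to have the gap for whole fibers under a separation condition alone, at least when $\mathrm{HD}(J(G))<2$. This is false in every dimension. The following theorem also answers the question in [ASU, Appendix D] of whether a fiber can have full dimension in a non-trivial semigroup.

**Theorem 1.4.** *For every $\theta\in(0,2]$ there are a cubic polynomial $f_1$ and a loxodromic affine map $f_2$ such that $G=\langle f_1,f_2\rangle$ satisfies the Nice Open Set Condition with a round disc, and*
$$\mathrm{HD}(J_{(1,1,\dots)})=\mathrm{HD}(J(G))=\theta .$$

In Section 3 we use the five islands theorem to place small copies of a piece of $J(G)$ next to $J_\omega$ at most scales. In Section 4 we assemble these copies into iterated function systems inside $J(G)$ and deduce a Carleson packing inequality. Section 5 turns that inequality into Theorems 1.2 and 1.3. Section 6, which is independent of these, proves Theorem 1.4.

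Several ideas come from earlier work. Producing holes at many scales is the mean porosity method of Koskela–Rohde [KR] and Przytycki–Rohde [PR], used here relative to $J(G)$. Bounding a packing by means of embedded copies is in the spirit of Falconer [Fa]. The overall mechanism resembles the critical exponent gap of Dal'bo, Otal and Peigné [DOP] for subgroups of divergence type. Section 6 combines the rescaling at Misiurewicz parameters from [M1], limits of conformal measures as in [M2], and nested parameter discs as in [Sh] and [Y].

## 2. Preliminaries on Rational Semigroups

Write $J=J(G)$ and $h=\mathrm{HD}(J)$. Discs and distances are Euclidean unless stated otherwise. By $\phi^\#$ we denote the norm of the derivative of $\phi$ from the Euclidean to the spherical metric. Let $L\ge2$ be a spherical Lipschitz constant for all generators. Put
$$K_\omega=\bigcap_{n\ge0}(f^n_\omega)^{-1}(J).$$
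Then $J_\omega\subset K_\omega\subset J$.

Fix $g\in G$ of degree at least two. Let $E$ be the set of exceptional points of $g$ lying in $\mathbb C$. It has at most two elements, and they are superattracting periodic points of $g$. We use the following standard facts; see [Be], [HM] and [ASU, Section 13].

- **(F1)** $J$ is perfect and $f_i^{-1}(J)\subset J$. Also $h\ge\mathrm{HD}(J(g))>0$ by [Ga].
- **(F2)** The backward $G$-orbit of any point of $J(g)$ is dense in $J$.
- **(F3)** If an open set $V$ meets $J(g)$ and $X\subset\mathbb C\setminus E$ is compact, then $g^k(V)\supset X$ for some $k\ge1$.
- **(F4)** Under the Open Set Condition, $J\subset\overline U$, and $f_\tau^{-1}(U)\cap f_{\tau'}^{-1}(U)=\emptyset$ whenever neither word is a prefix of the other.

We also need two known theorems. The first is the normal family form of the five islands theorem [Bg], combined with Marty's criterion.

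**Theorem 2.1** (Ahlfors). *Given five Jordan domains with pairwise disjoint closures, there is $M>0$ with the following property. Every meromorphic function $\phi$ on a disc $B(z,s)$ with $s\,\phi^\#(z)>M$ maps some subdomain of that disc conformally onto one of the five domains.*

**Theorem 2.2** (see [PRSS]). *Let $\psi_1,\dots,\psi_n$ be univalent near the closure of a disc $D$, with $\psi_i(\overline D)\subset D$ and $\sup_D|\psi_i'|<1$. Suppose that for some non-empty open $W\subset D$ the sets $\psi_i(W)$ are pairwise disjoint subsets of $W$. Then the Hausdorff dimension $s$ of the limit set is the zero of the pressure function. In particular, $\sum_i\inf_D|\psi_i'|^t\le1$ for all $t\ge s$.*

## 3. Fast Squares and Regular Squares

From here through Proposition 5.1 we assume (I) or (II), fixing one of them if both hold. In case (I) we put $U=\hat{\mathbb C}$. **No constant will depend on $\omega$.**

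Since $G$ is countable, we can fix $p\in J(g)$ which is not a critical value of any element of $G$.

**Lemma 3.1.** *There are $r>0$ and, for $1\le i\le u$ and $1\le l\le5$, words $w(i,l)$ and inverse branches $\phi_{i,l}:B(p,3r)\to\mathbb C$ of $f_{w(i,l)}$ with the following properties. For each $i$, the five Jordan domains $\Delta_{i,l}=\phi_{i,l}(B(p,2r))$ have disjoint closures, and*

- *in case* (I), *$\Delta_{i,l}\cap f_i^{-1}(J)=\emptyset$;*
- *in case* (II), *$w(i,l)$ does not depend on $l$ and its first letter is not $i$.*

*Proof.* In case (I), the set $J\setminus f_i^{-1}(J)$ is non-empty and open in $J$. By (F1) and (F2) it contains five points of the backward orbit of $p$. In case (II), choose $i'\ne i$ and five of the preimages of $p$ under $g^3\circ f_{i'}$. In both cases take the inverse branches sending $p$ to these points, and take $r$ small. ∎

Put $W=U\cap B(p,r)$. This set is non-empty, by (F4) in case (II).

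Fix $\rho>0$ so small that the closed spherical $\rho$-neighborhood of $J$ is a compact subset of $\mathbb C$. Let $M$ work in Theorem 2.1 for all $u$ quintuples of Lemma 3.1. Fix an integer $a\ge3$ with $2^{a-3}\rho>M$.

Consider a dyadic grid of half-open squares. A square $Q$ of generation $j\ge0$ has side $\ell(Q)=\ell_02^{-j}$ and center $c_Q$. Put
$$B(Q)=B(c_Q,2\ell(Q)).$$
We take $\ell_0$ so small that all these discs have spherical diameter at most $\rho$. If $Q'\subset Q$, then $B(Q')\subset B(Q)$. If $Q'$ is at least three generations below $Q$, then $B(Q')\subset B(c_Q,\ell(Q))$.

Fix $\omega$. From now on a **square** means a square of the grid that meets $K_\omega$. Let
$$n(Q)=\sup\{n\ge0:\ f^k_\omega(B(Q))\text{ has spherical diameter}\le\rho\text{ for all }k\le n\}.$$
If $Q'\subset Q$, then $n(Q')\ge n(Q)$. For $n\le n(Q)$, the set $f^n_\omega(B(Q))$ lies in the closed $\rho$-neighborhood of $J$. Cauchy's estimates therefore give, for such $n$,
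$$|(f_\omega^n)'|\le C\ell(Q)^{-1},\qquad |(f_\omega^n)''|\le C\ell(Q)^{-2}\qquad\text{on }B(c_Q,\tfrac32\ell(Q)). \tag{3.1}$$

**Definition 3.2.** A square $Q$ is **$T$-fast** if $n(Q)<\infty$ and some square $Q'\subset Q$, exactly $a$ generations below $Q$, satisfies $n(Q')\le n(Q)+T$. It is **$\kappa$-regular** if there is an integer $0\le n\le n(Q)$ such that
$$\ell(Q)\,|(f^n_\omega)'(z)|\ge\kappa\quad\text{and}\quad \operatorname{dist}(f^n_\omega(z),E)\ge\kappa\qquad\text{for all }z\in Q.$$

We first attach an inverse branch to each fast square.

**Lemma 3.3.** *For every $T\ge1$ there are $c_T>0$ and $b_T\in\mathbb N$ with the following properties.*

- (a) *For each $T$-fast square $Q$ there are $N(Q)>n(Q)$, a word $\tau(Q)$ beginning with $\omega_1\cdots\omega_{N(Q)}$, and an inverse branch $\phi_Q:B(p,2r)\to B(Q)$ of $f_{\tau(Q)}$ with $|\phi_Q'(p)|\ge c_T\ell(Q)$.*
- (b) *The $T$-fast squares can be divided into $b_T$ classes so that, within each class, the sets $\phi_Q(W)$ are pairwise disjoint.*

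*Proof.* (a) Let $Q'$ be as in Definition 3.2. Put $N=N(Q)=n(Q')+1$ and $\ell=\ell(Q)$. The disc $B(Q')$ has diameter $2^{2-a}\ell$, and its image under $f^N_\omega$ has spherical diameter greater than $\rho$. So $(f^N_\omega)^\#(z)\ge2^{a-2}\rho/\ell$ at some $z\in B(Q')$.

Let $i=\omega_{N+1}$. By Theorem 2.1, $f^N_\omega$ maps some domain
$$\Omega\subset B(z,\ell/2)\subset B(c_Q,\tfrac32\ell)$$
conformally onto some $\Delta_{i,l}$. Put
$$\phi_Q=(f^N_\omega|_\Omega)^{-1}\circ\phi_{i,l},\qquad \tau(Q)=\omega_1\cdots\omega_N\,w(i,l).$$
Since $N\le n(Q)+T+1$, estimate (3.1) gives $(f_\omega^N)^\#\le CL^{T+1}/\ell$ on $\Omega$. The lower bound for $|\phi_Q'(p)|$ follows. Cauchy's estimate also gives $|\phi_Q'(p)|\le\ell/r$.

(b) Classify squares by their generation modulo a large integer $b$, and by their two integer coordinates within their generation modulo $4$. Distinct squares of the same class and generation have disjoint discs $B(\cdot)$. It remains to treat $T$-fast squares $Q,\tilde Q$ with $\ell(\tilde Q)\le2^{-b}\ell(Q)$.

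In case (I), the domain $\Omega=\phi_Q(B(p,2r))$ misses $K_\omega$, because $f^{N+1}_\omega(\Omega)=f_i(\Delta_{i,l})$ misses $J$. By Koebe's theorems,
$$\operatorname{dist}\big(\phi_Q(B(p,r)),K_\omega\big)\ge c'_T\ell(Q).$$
The disc $B(\tilde Q)$ meets $K_\omega$ and has diameter $4\ell(\tilde Q)$. So it misses $\phi_Q(W)$ if $b$ is large.

In case (II), the longest common prefix of $\tau(Q)$ and $\omega$ has length exactly $N(Q)$, and $\tau(Q)$ is longer than that. If $N(Q)\ne N(\tilde Q)$, neither of the words $\tau(Q),\tau(\tilde Q)$ is therefore a prefix of the other, and (F4) applies. If $N(Q)=N(\tilde Q)$, the words are equal. For large $b$ the two branches have different derivatives at $p$. They are then distinct inverse branches of one map on one disc, so their images are disjoint. ∎

The next lemma controls the critical points of the maps $f_\omega^n$. It is essential that $D$ does not depend on $m$.

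**Lemma 3.4.** *For every $T\ge1$ there is $D\ge1$ such that for every $m\ge1$ there is $\kappa>0$ with the following property. If $P$ is $T$-fast, then at most $D$ of the squares in $P$ that lie $m$ generations below $P$ fail to be $\kappa$-regular.*

*Proof.* For all $\omega$ and all $T$-fast $P$, consider the functions
$$H(\zeta)=f_\omega^{n(P)}(c_P+\ell(P)\zeta),\qquad|\zeta|<2 .$$
They are uniformly bounded. Since $P$ is $T$-fast, $H(B(0,1))$ has spherical diameter at least $\rho L^{-T-1}$. Their closure $\mathcal H$ under locally uniform convergence is thus a compact family of non-constant functions.

Put $H^*=H'\prod_{e\in E}(H-e)$, and let $Z(H)$ be the set of zeros of $H^*$ in $\{|\zeta|\le3/2\}$. No $H^*$ vanishes identically. By compactness and Hurwitz's theorem, $\#Z(H)\le D_0$ on $\mathcal H$ for some $D_0\ge1$.

Given $m$, there is $\kappa'>0$ such that $|H^*(\zeta)|\ge\kappa'$ whenever $H\in\mathcal H$, $|\zeta|\le1$ and $\operatorname{dist}(\zeta,Z(H))\ge2^{-m}$. Otherwise there would be such pairs $(H_k,\zeta_k)\to(H,\zeta)$ with $H^*(\zeta)=0$. Hurwitz's theorem would give zeros of $H_k^*$ tending to $\zeta$, a contradiction.

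Each factor of $H^*$ is uniformly bounded above on $\{|\zeta|\le1\}$. Hence each factor is uniformly bounded below where $|H^*|\ge\kappa'$. So, for a suitable $\kappa$, every square $m$ generations below $P$ whose rescaled copy is at distance at least $2^{-m}$ from $Z(H)$ is $\kappa$-regular, with $n=n(P)$. At most $D=16D_0$ squares remain. ∎

## 4. The Packing Inequality

In this section the dimension $h$ of the global Julia set enters the argument.

**Lemma 4.1.** *There is $C>0$ with the following property. If $\psi_i:B(p,2r)\to B(p,r/2)$ are inverse branches of elements of $G$ and the sets $\psi_i(W)$ are pairwise disjoint, then $\sum_i|\psi_i'(p)|^h\le C$.*

*Proof.* We may assume that the family is finite. On $B(p,r)$ we have $|\psi_i'|\le1/2$. Inverse branches preserve $U$, so $\psi_i(W)\subset W$. The limit set lies in $J$, since $p\in J$ and $J$ is closed and backward invariant. Apply Theorem 2.2 with $t=h$, and then Koebe's distortion theorem. ∎

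**Proposition 4.2.** *For all $\kappa>0$ and $T\ge1$ there is $C(\kappa,T)\ge2$ such that every $\kappa$-regular square $P$ satisfies*
$$\sum_{Q\subset P,\ Q\ T\text{-fast}}\ell(Q)^h\le C(\kappa,T)\,\ell(P)^h.$$

*Proof.* Constants in this proof may depend on $\kappa$ and $T$. Let $X=\{y\in J:\operatorname{dist}(y,E)\ge\kappa\}$. By (F3), $g^k(B(p,r/4))\supset X$ for some $k$. Components of $g^k$-preimages of small discs are uniformly small. Hence there is $\delta\in(0,1)$ such that, for each $y\in X$, some component $V_y$ of $g^{-k}(B(y,\delta))$ lies in $B(p,r/2)$.

Let $n\le n(P)$ be as in the definition of regularity, and write $\Phi=f_\omega^n$. By (3.1) there is $s=s(\kappa)\ge3$ such that every square $P'\subset P$ lying $s$ generations below $P$ satisfies
$$|\Phi'-\Phi'(c_{P'})|\le\tfrac12|\Phi'(c_{P'})|\ \text{ on }B(P'),\qquad \operatorname{diam}\Phi(B(P'))<\delta .$$
In particular, $\Phi$ is injective on $B(P')$ and $|\Phi'|\ge\kappa/(2\ell(P))$ there.

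The first $s$ generations in $P$ contain a bounded number of squares. So it suffices to fix $P'$ and estimate the sum over $Q\subset P'$. Choose $x\in P'\cap K_\omega$. Then $y=\Phi(x)\in X$ and $\Phi(B(P'))\subset B(y,\delta)$.

First consider the squares $Q\subset P'$ for which $\Phi(B(Q))$ contains a critical value of $g^k$. Since $\Phi$ is injective on $B(P')$, each generation has a bounded number of these. As $h>0$, they contribute at most $C\ell(P)^h$.

For every other $T$-fast $Q\subset P'$, the simply connected domain $\Phi(B(Q))$ carries an inverse branch $\chi_Q$ of $g^k$ with values in $V_y$. Its derivative is bounded below, because $g^k$ is Lipschitz in the spherical metric. Since $N(Q)>n(Q)\ge n$, the map
$$\psi_Q=\chi_Q\circ\Phi\circ\phi_Q:B(p,2r)\to B(p,r/2)$$
is an inverse branch of an element of $G$. By Lemma 3.3(a),
$$|\psi_Q'(p)|\ge c\,\ell(Q)/\ell(P).$$
Within one class of Lemma 3.3(b), the sets $g^k(\psi_Q(W))=\Phi(\phi_Q(W))$ are pairwise disjoint, and hence so are the sets $\psi_Q(W)$. Applying Lemma 4.1 to each of the $b_T$ classes completes the proof. ∎

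## 5. $\mathrm{HD}(J(G))$ versus $\mathrm{HD}(J_\omega)$: The Uniform Gap

We now count the squares that reach a large scale in time proportional to their generation. Theorems 1.2 and 1.3 both follow from this count.

For $\Lambda>0$ and a compact set $X\subset\mathbb C\setminus E$, let $\mathcal N_j(\omega,\Lambda,X)$ be the set of squares $Q$ of generation $j$ that meet $X$ and satisfy $n(Q)\le\Lambda j$.

**Proposition 5.1.** *Assume* (I) *or* (II). *For every $\Lambda>0$ there is $t\in(0,h)$ such that for every compact $X\subset\mathbb C\setminus E$ there is $C>0$ with*
$$\#\mathcal N_j(\omega,\Lambda,X)\le C2^{tj}\qquad\text{for all }\omega\in\Sigma_u\text{ and }j\ge0.$$

*Proof.* It suffices to consider large $j$. Let $Q\in\mathcal N_j(\omega,\Lambda,X)$, and let $Q_0\supset\dots\supset Q_j=Q$ be its ancestors. If $i\le j-a$ and $Q_i$ is not $T$-fast, then $n(Q_{i+a})-n(Q_i)>T$. These non-negative differences, summed over all $i\le j-a$, total at most $a\,n(Q)$. So for every $T\ge 1$,
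$$\#\{i\le j:\ Q_i\text{ is not }T\text{-fast}\}\le a+a\Lambda j/T. \tag{5.1}$$

We choose constants in the following order. Put $\varepsilon=h/24$. Take $T\ge1$ with $a\Lambda/T\le\varepsilon$, and then $D$ from Lemma 3.4. Take $m$ with $2D\le2^{hm/4}$, and then $\kappa$ from Lemma 3.4. Call a square **good** if it is both $T$-fast and $\kappa$-regular. Put $\gamma=1-1/C(\kappa,T)$.

**Claim 1.** *At most $C2^{hj/2}$ squares of $\mathcal N_j$ have $\varepsilon j$ or fewer good ancestors.*

For such a square, call an index $i\le j-m$ *free* if $Q_i$ is not $T$-fast or $Q_{i+m}$ is $\kappa$-regular. A $\kappa$-regular square is either good or not $T$-fast. So by (5.1) there are at most $3\varepsilon j+2a$ free indices. Some residue class $i_0\in\{0,\dots,m-1\}$ modulo $m$ contains at most $(3\varepsilon j+2a)/m$ of them.

We specify $Q$ by giving $i_0$, the set of free indices in that class, and then successively $Q_{i_0},Q_{i_0+m},Q_{i_0+2m},\dots,Q$. There are at most $2^{j/m}$ possible sets of free indices. The choices of $i_0$, of $Q_{i_0}$ and of the last incomplete step are bounded in number. A step from a free index has at most $4^m$ choices. Any other step has at most $D$, by Lemma 3.4. The total is at most
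$$C(2D)^{j/m}4^{3\varepsilon j}\le C2^{hj/2}.$$

**Claim 2.** *At most $C2^{hj}\gamma^{\varepsilon j/4}$ squares of $\mathcal N_j$ have more than $\varepsilon j$ good ancestors.*

There are $j_X$ and $\kappa_X>0$ such that all squares of generation $j_X$ meeting $X$ are $\kappa_X$-regular, with $n=0$. Let $\mathcal G$ be the family of good squares contained in one of them. Let $\mathcal G_k$ consist of the members of $\mathcal G$ strictly contained in exactly $k$ members of $\mathcal G$, and put
$$S_k=\sum_{k'\ge k}\ \sum_{P\in\mathcal G_{k'}}\ell(P)^h.$$
Proposition 4.2 gives $S_0\le C_X$. Every square counted in $S_k$ lies in a member of $\mathcal G_k$, so the same proposition gives $S_k\le C(\kappa,T)(S_k-S_{k+1})$. As in the John–Nirenberg argument, it follows that
$$S_k\le C_X\gamma^k. \tag{5.2}$$

Now choose $T'\ge T$ so large that $4^{a\Lambda/T'}\le\gamma^{-\varepsilon/4}$, and put $k=\lfloor\varepsilon j/2\rfloor$. For large $j$, every square $Q$ of Claim 2 has an ancestor $P\in\mathcal G_k$. Let $\tilde Q$ be the smallest $T'$-fast ancestor of $Q$. Since $P$ is $T'$-fast, we have $\tilde Q\subset P$.

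Each such $\tilde Q$ has side at least $\ell_02^{-j}$. By Proposition 4.2, the number of possible $\tilde Q$ is therefore at most
$$\ell_0^{-h}2^{hj}\,C(\kappa,T')\,S_k .$$
By (5.1) with $T'$ in place of $T$, the square $Q$ is at most $a+a\Lambda j/T'$ generations below $\tilde Q$. So each $\tilde Q$ accounts for at most $4^a\gamma^{-\varepsilon j/4}$ squares $Q$. Together with (5.2), this proves Claim 2.

The proposition follows with $t=\max\{h/2,\ h+\frac\varepsilon4\log_2\gamma\}$, which does not depend on $X$. ∎

**Proof of Theorem 1.3.** Let $\Lambda=8/\chi$ and take $t$ from Proposition 5.1. Let $X\subset\mathbb C\setminus E$ be compact, and let $x\in J_\omega\cap X$ have upper exponent at least $\chi$. Then $|(f_\omega^n)'(x)|\ge e^{\chi n/2}$ for infinitely many $n$.

For such an $n$, let $Q$ be the square of generation $j=\lfloor\chi n/4\rfloor$ containing $x$. If $n\le n(Q)$, then (3.1) gives $e^{\chi n/2}\le C2^j\le Ce^{\chi n/4}$, which is false for large $n$. Thus, for large $n$, we have $n(Q)<n\le\Lambda j$.

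So $x$ lies in a member of $\mathcal N_j(\omega,\Lambda,X)$ for infinitely many $j$. The set of points with this property has Hausdorff dimension at most $t$, because $\sum_j\#\mathcal N_j\,2^{-t'j}<\infty$ for every $t'>t$. Finally, $E$ is finite and $\mathbb C\setminus E$ is a countable union of compact sets. ∎

**Proof of Theorem 1.2.** The implications (d)⇒(c)⇒(b) are immediate. So is (b)⇒(a), since $J_{(i,i,\dots)}=J(f_i)$.

Next we show that (a) implies (I). Observe first that $K_\omega=J_\omega$. Indeed, if $(f^n_\omega)$ were equicontinuous at $x\in K_\omega$, a fixed disc about $x$ would be mapped into the spherical disc $B(f^n_\omega(x),R)$ for all $n$, contrary to exponential shrinking. Now suppose that $f_i^{-1}(J)=J$. Then $J=K_{(i,i,\dots)}=J_{(i,i,\dots)}$. The iterates of a Möbius map fail to be normal at no more than one point, so $\deg f_i\ge2$ and $J(f_i)=J$. This contradicts (a).

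It remains to show that each of (I) and (II) implies (d). Take $\rho<R$ in Section 3. For a square $Q$ of generation $j\ge1$ and $n\le n(Q)$, the set $f^n_\omega(B(Q))$ lies in a spherical disc of radius $R$ centered in $J$. Hence $2^{-j}\le C'e^{-\alpha n}$. So $n(Q)\le\Lambda j$ for a constant $\Lambda$.

Exponential shrinking also excludes attracting periodic points of $g$ from $J$, so $J\cap E=\emptyset$. Thus every square of generation $j\ge1$ belongs to $\mathcal N_j(\omega,\Lambda,J)$, and Proposition 5.1 gives (d). ∎

## 6. Examples: Fibers of Full Dimension

In this section we prove Theorem 1.4. The notation of Sections 3–5 is no longer in force.

Let $\mathrm{HD}_{\rm hyp}(f)\le \mathrm{HD}(J(f))$ be the supremum of the dimensions of the hyperbolic sets of a rational map $f$, that is, of its compact forward invariant expanding sets. Let $Q_c(\zeta)=\zeta^2+c$, and let $\mathcal M$ be the Mandelbrot set. We use the following known results.

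- **(H1)** If holomorphic maps converge uniformly near a hyperbolic set $X$ of the limit map, then they eventually have hyperbolic sets whose dimensions tend to $\mathrm{HD}(X)$. In particular, $\mathrm{HD}_{\rm hyp}$ is lower semicontinuous ([Sh, §1], [PU]).
- **(H2)** For $c\notin\mathcal M$ the set $J(Q_c)$ is hyperbolic, and every conformal measure on it has exponent $\mathrm{HD}(J(Q_c))$ [PU].
- **(H3)** As $c$ ranges over $\mathbb C\setminus\mathcal M$, the number $\mathrm{HD}(J(Q_c))$ takes every value in $(0,2)$. This is a consequence of [Sh]; see the introduction of [Y].
- **(H4)** Let $G$ be semi-hyperbolic, meaning that its elements have uniformly bounded degree on the components of preimages of discs of some fixed radius centered in $J(G)$. Suppose that its Möbius elements are loxodromic and that the Nice Open Set Condition holds. Then $h=\mathrm{HD}(J(G))$ equals the box dimension of $J(G)$. Moreover, the skew product $(\omega,z)\mapsto(\sigma\omega,f_{\omega_1}(z))$, where $\sigma$ is the shift, has an $h$-conformal measure whose projection $\mu$ to $J(G)$ satisfies $\mu(B(z,s))\asymp s^h$ for $z\in J(G)$ and $s\le1$ ([SU]; see also [ASU, Theorem 1.1]).

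### 6.1. The family

For a large real number $A$ and $|v|<1/2$, put
$$f_v(z)=1+Az^2(1-z)+v(1-z)^2(1+2z),\qquad q(z)=A(z+1),\qquad G_v=\langle f_v,q\rangle .$$
Then $f_v(0)=1+v$, $f_v'(0)=0$, $f_v(1)=1$ and $f_v'(1)=\lambda:=-A$.

Let $U=B(0,2)$, $\Omega_i=B(i,1/10)$ and $\Omega=\Omega_{-1}\cup\Omega_0\cup\Omega_1$. For large $A$ and all $v$:

- $f_v^{-1}(\overline U)\subset\Omega_0\cup\Omega_1$ and $q^{-1}(\overline U)\subset\Omega_{-1}$;
- $|f_v(z)|\ge2|z|$ and $|q(z)|\ge2|z|$ outside $U$;
- $0$ is the only critical point of $f_v$ in $\Omega_0\cup\Omega_1$, and it is simple.

So $\infty\in F(G_v)$, and the Nice Open Set Condition holds with $U$.

Define $F_v:\Omega\to\mathbb C$ to be $f_v$ on $\Omega_0\cup\Omega_1$ and $q$ on $\Omega_{-1}$. Put
$$\Gamma_v=\bigcap_{n\ge1}F_v^{-n}(\overline U),\qquad\delta(v)=\mathrm{HD}(\Gamma_v).$$
The compact set $\Gamma_v$ depends upper semicontinuously on $v$. Every point outside it has a neighborhood that is mapped outside $\overline U$ by all long words. Hence $J(G_v)\subset\Gamma_v$.

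Call $v$ **Misiurewicz** if $f_v^l(0)=1$ for some $l\ge1$. For example, $v=0$ is Misiurewicz. Call a probability measure $\mu$ on $\Gamma_v$ **$\delta$-conformal** if $\mu(F_v(X))=\int_X|F_v'|^\delta d\mu$ for every Borel set $X\subset\Omega\setminus\{0\}$ on which $F_v$ is injective.

**Lemma 6.1.** *$\delta(0)\to0$ as $A\to\infty$.*

*Proof.* In the metric $|z-1|^{-1/2}|dz|$, the derivative of $f_0$ has norm $\sqrt A\,|2-3z|$. The derivative of $q$ has norm at least $A/\sqrt3$ on $q^{-1}(U)$. So $F_0$ expands this metric on $F_0^{-1}(U)$ by at least $\sqrt A/2$.

For $x\in\Gamma_0$, lift the segment from $F_0^n(x)$ to $1$ to a path starting at $x$. The lift has Euclidean length at most $6(2/\sqrt A)^n$, and it ends at one of the at most $4^n$ points of $F_0^{-n}(1)$. Hence $\delta(0)\le\log4/\log(\sqrt A/2)$. ∎

**Lemma 6.2.** *Let $v$ be Misiurewicz.*

- (a) *There is a $\delta(v)$-conformal measure without atoms.*
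- (b) *If $\mu$ is $\delta$-conformal with $\delta>0$ and $\mu(\{0\})=0$, then $\delta\le\delta(v)$.*

*Proof.* The set $S=\{F_v^j(0):j\ge1\}$ is finite and does not contain $0$.

Let $x\in\Gamma_v$ be a point that is never mapped to $1$. Since $S$ is eventually mapped to this repelling fixed point, the orbit of $x$ accumulates at some $y\notin S$. Take a simply connected domain $V\subset U\setminus S$ containing $y$ and a closed disc $D$ disjoint from $\Omega$. Along a sequence of $n$ with $F^n_v(x)\to y$, let $\psi_n$ be the branch of $F_v^{-n}$ on $V$ sending $F_v^n(x)$ to $x$.

The sets $\psi_n(D)\subset U$ are pairwise disjoint, because they leave $\Omega$ at different times. So their areas tend to $0$. By Koebe's theorems, $|(F_v^n)'(x)|\to\infty$ along the sequence, and every $\delta$-conformal measure $\mu$ satisfies
$$\liminf_{s\to0}s^{-\delta}\mu(B(x,s))<\infty. \tag{6.1}$$
The unbounded derivatives show that $x\in J(G_v)$. The preimages of $1$ also lie in $J(G_v)$, so $\Gamma_v=J(G_v)$.

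Let $B\subset U$ be a disc containing at most one point of $S$. Each component of $F_v^{-n}(B)$ covers $B$ with at most one critical value, so its degree is the local degree of $F_v^n$ at a single point. This is at most $2$, since no orbit visits $0$ twice. Thus $G_v$ is semi-hyperbolic, and (H4) applies. As $f_v^{-1}(\overline U)$ and $q^{-1}(\overline U)$ are disjoint, the projection to the sphere conjugates the skew product on its Julia set to $F_v|_{\Gamma_v}$. This gives (a), since passing from spherical to Euclidean derivatives only changes the measure by a bounded positive density.

For (b), note that $\mu(\{1\})=A^\delta\mu(\{1\})$, so $\mu(\{1\})=0$. Together with $\mu(\{0\})=0$, this shows that the preimages of $1$ carry no mass. So (6.1) holds almost everywhere. On the other hand, $\Gamma_v$ has box dimension $\delta(v)$. For $t>\delta(v)$, the measures of the sets $\{x:\mu(B(x,2^{-j}))\le2^{-jt}\}$ are therefore summable in $j$. The Borel–Cantelli lemma and (6.1) give $\delta\le t$. ∎

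### 6.2. Inserting a small quadratic Julia set

The next proposition raises the dimension of the fiber $J(f_v)$ while keeping that of $J(G_v)$ under control.

**Proposition 6.3.** *Let $v_0$ be Misiurewicz, let $c_*\notin\mathcal M$, and put $d=\mathrm{HD}(J(Q_{c_*}))$. There are Misiurewicz parameters $v_m\to v_0$ with*
$$\liminf_{m\to\infty}\mathrm{HD}_{\rm hyp}(f_{v_m})\ge d,\qquad\limsup_{m\to\infty}\delta(v_m)\le\max\{\delta(v_0),d\}.$$

*Proof.* **Step 1: rescaling.** Let $\beta_v:U\to\Omega_1$ be the branch of $f_v^{-1}$ fixing $1$. Let $\xi_v:U\to\mathbb C$ be its Koenigs coordinate, normalized by
$$\xi_v\circ\beta_v=\xi_v/\lambda,\qquad\xi_v(1)=0,\qquad\xi_v(0)=1.$$
It is univalent and depends holomorphically on $v$. Fix $l$ with $f^l_{v_0}(0)=1$. For $(v,z,w)$ near $(v_0,0,0)$ write
$$\xi_v(f_v^l(z))=b(v)+z^2e(v,z),\qquad\xi_v^{-1}(1+w)=w\,k(v,w).$$
Here $b(v_0)=0$, while $e_0=e(v_0,0)$ and $k_0=k(v_0,0)$ are non-zero. The function $b$ is not constant, because the polynomial $v\mapsto f_v^l(0)$ has derivative $\lambda^{l-1}$ at $0$. So $b$ is a power of a local coordinate at $v_0$.

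Put $r_n=(\lambda^ne_0k_0)^{-1}$, and let $\mathcal C$ be a small disc about $c_*$. For large $n$ the equation
$$b(v)=\lambda^{-n}(1+r_nc/k_0)$$
has a solution $v=v(n,c)$ which is holomorphic in $c\in\mathcal C$ and tends to $v_0$ uniformly as $n\to\infty$. For this $v$ define
$$P(\zeta)=P_{n,c}(\zeta)=r_n^{-1}f_v^{l+n}(r_n\zeta).$$

Put $R_n=\eta A^{n/2}$, with $\eta>0$ small and fixed. For $|\zeta|\le R_n$ we have $\lambda^n\xi_v(f_v^l(r_n\zeta))=1+w$, where
$$w=\frac{r_n}{k_0}\Big(c+\zeta^2\frac{e(v,r_n\zeta)}{e_0}\Big)=O(\eta^2).$$
Therefore
$$P(\zeta)=\frac{k(v,w)}{k_0}\Big(c+\zeta^2\frac{e(v,r_n\zeta)}{e_0}\Big).$$
On this disc $P$ is at most two-to-one and is a rescaled iterate of $F_v$. Moreover, $P_{n,c}(\zeta)\to Q_c(\zeta)$ uniformly for $c\in\mathcal C$ and bounded $\zeta$.

Fix a large $R\ge4$ with $2R^{-d}\le1/2$. If $\eta$ is small and $n$ is large, the formula for $P$ gives
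$$|P'(\zeta)-2\zeta|\le\tfrac12|\zeta|\quad(|\zeta|\le R_n),\qquad|P(\zeta)-\zeta^2|\le\tfrac12|\zeta|^2\quad(R\le|\zeta|\le R_n). \tag{6.2}$$

**Step 2: choice of parameters.** Shrinking $\mathcal C$, fix $j_0$ with $|Q_c^{j_0}(0)|>2R$ on $\mathcal C$. Along an orbit $(\zeta_j)$ of $0$ under $Q_c$ or $P_{n,c}$, define logarithms for $j\ge j_0$ by
$$\log\zeta_{j+1}=2\log\zeta_j+\operatorname{Log}(\zeta_{j+1}/\zeta_j^2).$$
We take the initial branches holomorphic in $c$, with those for $P_{n,c}$ converging to that for $Q_c$. By (6.2), the last term has modulus at most $1$ as long as $|\zeta_j|\le R_n$.

For $Q_c$, the limit $\Theta(c)=\lim_j2^{-j}\log Q^j_c(0)$ is holomorphic. Its real part is the escape rate of the critical point, so it is positive and non-constant. Shrink $\mathcal C$ so that $\operatorname{Re}\Theta<1.1\operatorname{Re}\Theta(c_*)$ on $\mathcal C$.

For large $m$ put
$$n=n(m)=\big\lfloor2^{m+1}\operatorname{Re}\Theta(c_*)/\log A\big\rfloor,\qquad\zeta_j=\zeta_j(c)=P^j_{n,c}(0).$$
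For fixed $j_1\ge j_0$ and large $m$, comparison with $Q_c$ at time $j_1$ gives
$$|2^{-j}\log\zeta_j-\Theta(c)|\le3\cdot2^{-j_1}$$
for all $j\ge j_1$ such that the earlier points of the orbit have modulus at most $R_n$. With $j_1$ large, induction on $j$ now shows that
$$|\zeta_j|\le A^{0.3(n+1)}\le R_n/2\quad(j<m),\qquad|\zeta_m|\le A^{0.6(n+1)}.$$
It follows that $r_n\zeta_m\to0$ and $2^{-m}\log\zeta_m\to\Theta$, uniformly on $\mathcal C$.

The condition $f_v^l(r_n\zeta_m)=1$ reads $b(v)+r_n^2\zeta_m^2\,e(v,r_n\zeta_m)=0$. It has the form $\zeta_m^2=\lambda^n\gamma_m(c)$, where the holomorphic functions $\gamma_m$ converge uniformly to $-e_0k_0^2\neq0$. Choose a logarithm $L_m$ of $\lambda^n$ within $\log A+\pi$ of $2^{m+1}\Theta(c_*)$, and choose uniformly bounded branches of $\log\gamma_m$. Then
$$2^{-m-1}(2\log\zeta_m-L_m-\log\gamma_m)\longrightarrow\Theta-\Theta(c_*)$$
uniformly on $\mathcal C$. By Hurwitz's theorem, the left side has zeros $c_m\to c_*$.

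The parameters $v_m=v(n,c_m)$ are thus Misiurewicz and tend to $v_0$. From now on $P=P_{n,c_m}$ and $\zeta_j=\zeta_j(c_m)$. Since $P\to Q_{c_*}$, the first assertion of the proposition follows from (H1).

**Step 3: estimates for conformal measures.** Suppose that the second assertion fails. Passing to a subsequence, assume that
$$\delta_m=\delta(v_m)\to\delta>\max\{\delta(v_0),d\},\qquad d\le\delta_m\le2 .$$
Let $\mu_m$ be the measures of Lemma 6.2(a). Constants below do not depend on $m$.

If an iterate $\Phi$ of $F_{v_m}$ is at most two-to-one on a Borel set $X$, and $|\Phi'|\ge s>0$ there, then
$$\mu_m(X)\le2s^{-\delta_m}\mu_m(\Phi(X)). \tag{6.3}$$
Koebe's theorems applied to the iterates of $\beta_{v_m}$ give $\mu_m(B(1,s))\le Cs^{\delta_m}$ for all $s>0$. Applying (6.3) on dyadic annuli and summing, we obtain the following.

$(*)$ *Let $0\le s_1<s_2$. Suppose that on $\{s_1\le|z|\le s_2\}$ an iterate $\Phi$ is at most two-to-one and satisfies $|\Phi(z)-1|\le Ca|z|^2$ and $|\Phi'(z)|\ge a|z|/C$ for some $a>0$. Then this set has measure at most $C's_2^{\delta_m}$, with $C'$ independent of $a$.*

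Since $|b(v_m)|\asymp A^{-n}\asymp(|r_n|R_n)^2$, we may apply $(*)$ to $\Phi=f_{v_m}^l$ with $a=1$. For all small $s$ this gives
$$\mu_m\big(\{|r_n|R_n\le|z|\le s\}\big)\le Cs^{\delta_m}. \tag{6.4}$$
Let $\nu_m$ be $\mu_m$ written in the coordinate $\zeta=z/r_n$. Inequality (6.3) holds for $\nu_m$ and $P$.

**Claim.** *$\nu_m(B(0,R_n))\to0$.*

Let $X_j$ be the set of points of $\{R\le|\zeta|\le R_n\}$ whose modulus first exceeds $R_n$ after $j$ iterates of $P$. By (6.2), these sets exhaust the annulus, and $|P'|\ge(R_n/2)^{1/2}$ on $X_1$. So (6.3) gives $\nu_m(X_1)\le CA^{-nd/4}$. By the choice of $R$, it also gives $\nu_m(X_{j+1})\le\nu_m(X_j)/2$. Hence
$$\nu_m\big(\{R\le|\zeta|\le R_n\}\big)\le CA^{-nd/4}. \tag{6.5}$$

Call a point of $\mathbb C$ *light* if it has a fixed neighborhood whose $\nu_m$-measure decays exponentially in $n(m)$. By (6.5), all points with $|\zeta|>R$ are light. By (6.3), if $\zeta\ne0$ and $Q_{c_*}(\zeta)$ is light, then $\zeta$ is light. The orbit of $c_*$ escapes and does not contain $0$, so $c_*$ is light.

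We show next that $0$ is light. The moduli $|\zeta_j|$, $1\le j\le m$, are bounded below, and $|\zeta_j|^2\le C|\zeta_{j+1}|$ for $1\le j<m$. By (6.2), there is $C_1>1$ such that $P$ maps $B(\zeta_j,s|\zeta_j|)$ injectively into $B(\zeta_{j+1},C_1s|\zeta_{j+1}|)$ whenever $s\le1/4$ and $1\le j<m$. Also, $f^l_{v_m}$ is injective on $B(z,|z|/4)$ for small $z\ne0$. Therefore
$$\Psi(\zeta)=f_{v_m}^l\big(r_nP^{m-1}(\zeta)\big)$$
is univalent on a disc about $\zeta_1$ of radius comparable to $C_1^{-m}$, and $\Psi(\zeta_1)=1$.

By (6.2), $|P(\zeta)-\zeta_1|\le2|\zeta|^2$ and $|P'(\zeta)|\ge|\zeta|$. Let $\sigma_m$ be a sufficiently small constant multiple of $C_1^{-m}$. Koebe's distortion theorem shows that $\Phi(z)=\Psi(P(z/r_n))$ satisfies the hypotheses of $(*)$ on $\{|z|\le|r_n|\sigma_m\}$, with $a=|\Psi'(\zeta_1)|/|r_n|^2$. Thus
$$\nu_m(B(0,\sigma_m))\le C|r_n|^{d}.$$
For $\sigma_m\le|\zeta|\le R_n$ we have $|P'(\zeta)|\ge\sigma_m\ge n^{-C}$, since $n\asymp2^m$. A small fixed disc about $0$ is mapped by $P$ into a neighborhood of $c_*$ of exponentially small measure. On the part of this disc outside $B(0,\sigma_m)$, inequality (6.3) loses only a power of $n$. So $0$ is light.

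Every point outside $J(Q_{c_*})$ escapes under $Q_{c_*}$, so every such point is light. If the Claim failed, then by (6.5) a subsequence of $(\nu_m)$ would converge vaguely on $\mathbb C$ to a non-zero finite measure on $J(Q_{c_*})$. This measure would be $\delta$-conformal for $Q_{c_*}$, since $P\to Q_{c_*}$ and $0\notin J(Q_{c_*})$. As $\delta>d$, this contradicts (H2). The Claim is proved.

**Step 4: conclusion.** Let $\mu$ be a weak limit of a subsequence of $(\mu_m)$. It is supported on $\Gamma_{v_0}$. It is $\delta$-conformal, because the conformality relation passes to the limit away from the critical point. By (6.4) and the Claim, $\mu(\{0\})=0$. Lemma 6.2(b) gives $\delta\le\delta(v_0)$, a contradiction. ∎

**Proof of Theorem 1.4.** By Lemma 6.1, fix $A$ with $\delta(0)<\theta$. Put $v_0=0$ and $D_0=\overline{B(0,1/4)}$. We construct closed discs $D_0\supset D_1\supset\cdots$ whose centers $v_k$ are Misiurewicz and satisfy $\delta(v_k)<\theta$.

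Given $D_{k-1}$, use (H3) to choose $c_*\notin\mathcal M$ with $\theta-1/k<\mathrm{HD}(J(Q_{c_*}))<\theta$. Proposition 6.3 gives a Misiurewicz parameter $v_k$ in the interior of $D_{k-1}$ with
$$\mathrm{HD}_{\rm hyp}(f_{v_k})>\theta-1/k,\qquad\delta(v_k)<\theta .$$
The second inequality provides a finite cover of $\Gamma_{v_k}$ by open discs $B_i$ with $\sum_i(\operatorname{diam}B_i)^\theta<1/k$. By (H1) and the upper semicontinuity of $\Gamma_v$, we can choose $D_k\subset D_{k-1}$ so small that, for all $v\in D_k$, these discs still cover $\Gamma_v$ and $\mathrm{HD}_{\rm hyp}(f_v)>\theta-1/k$.

Let $v\in\bigcap_kD_k$. Then $\Gamma_v$ has zero $\theta$-dimensional Hausdorff measure, and
$$\theta\le\mathrm{HD}(J(f_v))\le\mathrm{HD}(J(G_v))\le\mathrm{HD}(\Gamma_v)\le\theta .$$
The theorem follows with $f_1=f_v$ and $f_2=q$. ∎

## Appendix A. Open Problems

The examples of Section 6 are built from ever closer returns of a critical point. Our results do not decide what happens when expansion fails only because of parabolic points.

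**Problem A.1.** Does the uniform gap hold under the Open Set Condition, with $u\ge2$, if the postcritical set meets $J(G)$ in finitely many points?

We have treated only the dimension theorem of [ASU].

**Problem A.2.** Do the results of [ASU] on equilibrium states and statistical laws also hold under the Exponential Shrinking Property?
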